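\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{List-Decodable Subspace Recovery:\\ Optimal Error for Arbitrary Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $n$ points in $\R^d$. An $\alpha$ fraction are sampled from a distribution supported on an unknown subspace $V_*$, and the rest are adversarial. Bakshi and Kothari showed how to compute, in polynomial time, $O(1/\alpha)$ candidates of which one is within Frobenius distance $O(1/\alpha)$ of the projector onto $V_*$. They require the inliers to be isotropic on $V_*$ and certifiably hypercontractive.

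We remove isotropy, strengthen the notion of error, and determine the optimal rate. For inliers of \emph{any} covariance whose quadratic forms have certifiably bounded $2t$-th moments, we find at most $2/\alpha$ subspaces, one of which agrees with $V_*$ \emph{exactly} in all but $O(\alpha^{-1/t})$ dimensions. This implies Frobenius error $O(\alpha^{-1/2t})$, which is $O(\alpha^{-1/8})$ under the moment hypothesis of Bakshi and Kothari. The running time is $d^{O(t)}\alpha^{-O(\log 1/\alpha)}$, or $d^{O(t)}\poly(1/\alpha)$ at the cost of a factor $\alpha^{-\varepsilon}$ in the error. If the inliers are hypercontractive at all orders, we need no certifiability assumption: we recover all but $O(\log^2(1/\alpha))$ dimensions in time $d^{\poly\log(1/\alpha)}$. Both error bounds are information-theoretically optimal up to constants.
\end{abstract}

\section{Introduction}

Suppose that a small fraction $\alpha$ of a data set in $\R^d$ was sampled from a distribution living on an unknown subspace $V_*$, and that an adversary wrote the rest. How much of $V_*$ can an efficient algorithm recover? The adversary can plant about $1/\alpha$ equally convincing subspaces, so the algorithm is allowed a list of $O(1/\alpha)$ answers.

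Bakshi and Kothari~\cite{BK21} proved that the error need not depend on the dimension. Their algorithm runs in time $\poly(d/\alpha)$, and one matrix on its list is within $O(1/\alpha)$ of the projector onto $V_*$ in Frobenius norm. This leaves three questions. What is the right dependence on $\alpha$? Must the covariance of the inliers be a projector, when the goal of finding $V_*$ does not refer to an inner product? And must the moment bounds on the inliers come with sum-of-squares (SoS) certificates?

We give matching upper and lower bounds on the error, for arbitrary covariances. For inliers that are hypercontractive at all orders, we show that certificates can be dropped if the exponent of the running time may be polylogarithmic in $1/\alpha$.

\subsection{Our Results}

\begin{model}\label{model}
Let $0<\alpha\le 1/2$. Let $\cD$ be a distribution on $\R^d$ with mean $0$ and an unknown covariance $\Sigma_*$, whose range $V_*$ has unknown dimension $r$. The input $x_1,\dots,x_n$ consists of $N=\alpha n$ independent samples from $\cD$, the \emph{inliers}, and $n-N$ points chosen by an adversary who sees the inliers. The order is arbitrary. We write $z=\Sigma_*^{\dagger/2}x$ for a whitened inlier, viewed as an isotropic vector in $\R^r$.
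\end{model}

In~\cite{BK21}, $\Sigma_*$ is the orthogonal projector $\Pi_{V_*}$. We measure error by the \emph{rank distance}
\[
\dist(V,V')=\dim V+\dim V'-2\dim(V\cap V').
\]
It is invariant under invertible linear maps. Since $\tr(\Pi_V\Pi_{V'})\ge\dim(V\cap V')$, we have
\begin{equation}\label{eq:frob}
\|\Pi_V-\Pi_{V'}\|_F^2\le\dist(V,V').
\end{equation}
There is no converse: subspaces that are arbitrarily close in Frobenius norm can meet only in $0$.

\begin{definition}
$\cD$ is \emph{$(\kappa,2t)$-certifiable}, where $\kappa\ge1$, if $\kappa^{2t}\|Q\|_F^{2t}-\E(z^\top Qz-\tr Q)^{2t}$ is a sum of squares in the symmetric matrix $Q$.
\end{definition}

For $t=1$ this only asks that $\mathrm{Var}(z^\top Qz)\le\kappa^2\|Q\|_F^2$, because nonnegative quadratic forms are sums of squares. Bakshi and Kothari assume certifiable $(C,8)$-hypercontractivity. They also use the variance bound with constant $C$, which appears in their abstract and their constraint system. Together these make $\cD$ $(4C^{3/2},8)$-certifiable.

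\begin{theorem}\label{thm:main}
Fix $t\in\mathbb N$, $\kappa\ge1$ and $\varepsilon\in(0,1)$, and let $\cD$ be $(\kappa,2t)$-certifiable. There are randomized algorithms that take $n\ge n_0=O(d^{4t}/\alpha)$ points from Model~\ref{model} and output at most $2/\alpha$ subspaces which, with probability at least $0.99$, include a $\hat V$ with
\begin{enumerate}
\item[(a)] $\dist(\hat V,V_*)=O(\alpha^{-1/t-\varepsilon})$, in time $n^{O(t)}\poly(1/\alpha)$;
\item[(b)] $\dist(\hat V,V_*)=O(\alpha^{-1/t})$, in time $n^{O(t)}\alpha^{-O(\log(1/\alpha))}$.
\end{enumerate}
The constant in the exponent of $n$ is absolute. The other constants depend only on $t,\kappa,\varepsilon$.
\end{theorem}

\paragraph{Comparison with prior work.}
Take $t=4$. By~\eqref{eq:frob}, the Frobenius error $O(1/\alpha)$ of~\cite[Theorem 1.4]{BK21} drops to $O(\alpha^{-1/8-\varepsilon})$ in polynomial time, and isotropy is no longer needed. Already $t=1$ improves on $O(1/\alpha)$, with no hypercontractivity.

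For \emph{isotropic} inliers and \emph{Frobenius} error, rates better than $1/\alpha$ follow from known results, by applying list-decodable mean estimation to the matrices $x_ix_i^\top$. See~\cite{CSV17,KS17}, and~\cite[Section 11.4]{PP26} for optimal rates under certifiable moment bounds. That reduction needs a known scale for the fluctuations of $xx^\top$ and does not bound the rank distance. The new content of Theorem~\ref{thm:main} is the optimal rate for arbitrary covariances and in rank distance. The closest earlier result is the polynomial-time algorithm of Diakonikolas, Kane, Lee, Pensia and Pittas~\cite{DKLPP23} for Gaussians of arbitrary covariance. Its relative Frobenius error $\tilde O(\alpha^{-4})$ allows $\tilde O(\alpha^{-8})$ spurious dimensions. Theorem~\ref{thm:main}(a) leaves $O(\alpha^{-1-\varepsilon})$ under the variance bound alone.

\paragraph{Optimal error without certificates.}
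Call $\cD$ \emph{$C$-hypercontractive} if $\|z^\top Qz-\tr Q\|_{L_p}\le Cp\|Q\|_F$ for all $p\ge2$ and all symmetric $Q$. This is the moment hypothesis of~\cite{BK21} at every order, with no SoS proof required.

\begin{theorem}\label{thm:two}
Let $\cD$ be $C$-hypercontractive for a constant $C$. There is an algorithm that takes $n\ge n_0=d^{O(\log(1/\alpha))}$ points from Model~\ref{model}, runs in time $n^{O(\log^4(1/\alpha))}$, and outputs at most $2/\alpha$ subspaces. With probability at least $0.99$, one of them satisfies $\dist(\hat V,V_*)=O(\log^2(1/\alpha))$.

If $\cD$ is a linear image of an isotropic product distribution with $O(1)$-subgaussian coordinates, the bound improves to $O(\log(1/\alpha))$.
\end{theorem}

The Frobenius error is thus $O(\log(1/\alpha))$. Without certificates, we know of no earlier bound better than order $\alpha^{-1/2}$ for this class in time polynomial in $d$, even for isotropic inliers. All three rates are optimal, already for isotropic inliers and Frobenius error.

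\begin{theorem}\label{thm:lower}
Let $\alpha\le1/6$, $q=2\alpha$ and $\ell\in\mathbb N$. Restrict $\Sigma_*$ to be a projector, and consider
\begin{enumerate}
\item[(i)] $(O_t(1),2t)$-certifiable distributions, with $m=\lfloor q^{-1/t}\rfloor$;
\item[(ii)] $O(1)$-hypercontractive distributions, with $m=\lfloor\log^2(1/q)\rfloor$;
\item[(iii)] $O(1)$-subgaussian product distributions, with $m=\lfloor\log_2(1/q)\rfloor$.
\end{enumerate}
In each case, in dimension $d=10\ell m$ and for any $n$, no algorithm with lists of size $\ell$ guarantees a $\hat\Pi$ with $\|\hat\Pi-\Pi_{V_*}\|_F^2<m/2$ with probability $0.9$. For $t=4$, the distributions in (i) also satisfy the hypotheses of~\cite{BK21}.
\end{theorem}

\paragraph{What remains open.}
We do not know how to remove the factor $\alpha^{-\varepsilon}$ while keeping the time polynomial in $1/\alpha$. We also do not know whether certifiability can be dropped from Theorem~\ref{thm:main} for $t\ge2$. Theorem~\ref{thm:two} uses all moments, and its exponent grows with $1/\alpha$.

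\subsection{Related Work}

Raghavendra and Yau~\cite{RY20} studied the isotropic problem concurrently with~\cite{BK21}. Ivkov and Kothari~\cite{IK22} recover $V_*$ to arbitrary precision for any covariance, with time $d^{\poly(1/\alpha)}$ and list size $2^{\poly(1/\alpha)}$. They need certifiable anti-concentration (see also~\cite{BKRTV24}), which fails for the hypercube. Diakonikolas, Hopkins, Pensia and Tiegel~\cite{DHPT24} showed that subgaussian moment bounds always have SoS certificates. Their theorem does not cover $zz^\top$, which is only subexponential.

Several of our tools come from this literature. Minimizing $\|\pE w\|_2$ is due to~\cite{KKK19}; see also~\cite{RY20}. Splitting the data into overlapping parts is the multifilter of~\cite{DKS18}, which~\cite{DKLPP23} combines with repeated whitening. Pruning by the Paley--Zygmund inequality appears in~\cite{IK22}. The powering step in Section~\ref{sec:two} is from~\cite{BK21}. Lemma~\ref{lem:decomp} rests on theorems of van Handel~\cite{vH25} and of Hua, Song and Tudose~\cite{HST26}. Lemma~\ref{lem:product} adapts the classical link between tensor lifts and the growth of matrix products~\cite{BN05}.

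\section{Technical Overview}

\subsection{From Weak Tests to Exact Dimensions}

Our candidates are spans of input points. We maintain weights on the data, whiten the weighted data, and try to drive the weights of the outliers to zero. A \emph{test} is a nonnegative quadratic form with weighted mean $1$. It is useful if its mean over the inliers is at least a large number $L$, or if that mean is at most $1/8$ and the form has large effective rank.

Suppose the current span has $M$ dimensions more than $V_*$. Then some projector of rank $M$ vanishes on the inliers, and we relax the search for it. The SoS certificate bounds the error in a norm defined by the unknown inlier covariance, which can far exceed the norm we control. If the two norms are comparable on our solution, rounding gives a test with small inlier mean. If they are not, the discrepancy gives a test with large inlier mean. This dichotomy replaces isotropy.

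We only get a list of tests, of which one is useful, and removing the outliers can take $\poly(n)$ steps. We therefore guess a test only for steps that reduce the total weight by a factor of about $L$. All other steps come from a test that can be exploited whether or not it is the useful one. We track the \emph{geometric} mean of the inlier weights. This keeps the inliers from being deleted, so their moment bounds stay available.

\subsection{Certifying Anti-Concentration of Subspaces}

A hypercontractive distribution can put constant mass on a hyperplane, but it puts mass $e^{-\Omega(\sqrt m)}$ on any subspace of codimension $m$. We prove that this fact always has an SoS proof, once the subspace is encoded as an alternating tensor of order $m$.

We write $zz^\top$ as a bounded positive semidefinite matrix $A$ plus a conditional expectation of a Gaussian chaos. The second part inherits Gaussian certificates. For the first, we bound the operator norm of $\E(e^{-\eta A})^{\otimes m}$ on alternating tensors. The hypothesis controls only decomposable tensors, which encode actual subspaces. But products of the random operators preserve decomposability, and long products determine the norm.

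\section{Preliminaries}

Logarithms are natural and $d\ge2$. We write $\E_J$ for the average over the points indexed by $J$, and $w(J)=|J|^{-1}\sum_{i\in J}w_i$. Running times count real arithmetic operations. As is customary, we treat semidefinite programs as exactly solvable in time polynomial in their size.

For a system $\cA$ of polynomial equations, $\cA\vdash f\le f'$ means that $f'-f$ is a sum of squares modulo $\cA$. A \emph{pseudo-expectation} of degree $\ell$ satisfying $\cA$ is a linear functional $\pE$ on polynomials of degree at most $\ell$ that has $\pE1=1$, is nonnegative on squares, and vanishes on multiples of the equations. It respects all such proofs of degree at most $\ell$. We use these standard facts, with $p$ even:
\begin{itemize}
\item Nonnegative quadratic forms, nonnegative binary forms, and averages of sums of squares of bounded degree are sums of squares. Inequalities between sums of squares can be multiplied.
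\item $\vdash(\E f)^p\le\E f^p$ for a random polynomial $f$, and $(\pE f)^p\le\pE f^p$ (Jensen).
\item $\vdash\ip{\Delta,v^{\otimes p}}\le\|\Delta\|_F\|v\|^p$ for a fixed tensor $\Delta$.
\item Modulo $w_i^2=w_i$, both $1-w_i$ and every product $\omega$ of the $w_i$ are squares. If $\pE\omega>0$, then $f\mapsto\pE[\omega f]/\pE\omega$ is a pseudo-expectation of degree $\ell-2\deg\omega$.
\end{itemize}

\begin{definition}
A set $J$ of inliers is \emph{$(\kappa,2t)$-good} if $|J|\ge0.99\alpha n$, its second moment $\Sigma=\E_Jxx^\top$ satisfies $\frac12\Sigma_*\preceq\Sigma\preceq2\Sigma_*$, and
\begin{equation}\label{eq:good}
\vdash\ \E_J\big(x^\top Qx-\ip{Q,\Sigma}\big)^{2t}\le\kappa^{2t}\|\Sigma^{1/2}Q\Sigma^{1/2}\|_F^{2t}.
\end{equation}
\end{definition}

A good set spans $V_*$, and goodness does not depend on the coordinates. Lemma~\ref{lem:sample} shows that good sets exist.

\section{Optimal Error in Fixed Polynomial Time}\label{sec:main}

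Fix a $(\kappa,2t)$-good set $J$ and let $C=\lceil\kappa^2\rceil$. By~\eqref{eq:good} and Jensen's inequality, a form $g(x)=x^\top Rx$ with $R\succeq0$ and $a=\E_Jg$ satisfies
\begin{equation}\label{eq:pz}
\mathrm{Var}_J\,g\le C\|\Sigma^{1/2}R\Sigma^{1/2}\|_F^2,\qquad \E_Jg^2\le2Ca^2,\qquad {\Pr}_J[g\ge a/2]\ge\frac1{8C}.
\end{equation}
The last bound is the Paley--Zygmund inequality. Set $G=16C\log(2/\alpha)$ and $B=(2/\alpha)^{131C^2}$. For an integer parameter $L\in[3^{16C},B]$, set
\[
K=64CL^2,\qquad K'=64CB^2,\qquad k=20K,\qquad M_0=k^5.
\]

Given weights $u\in[0,1]^n$, a point is \emph{active} if $u_i>0$. Let $V_u$ be the span of the active points and let $\mu=u/\|u\|_1$. We always use coordinates on $V_u$ in which $\E_\mu xx^\top=I$.

\begin{definition}
A \emph{test} is a form $g(x)=x^\top Rx$ on $V_u$ with $R\succeq0$ and $\tr R=1$, so $\E_\mu g=1$. It is \emph{flat} if $\|R\|_F^2\le1/M_0$, \emph{high} if $\E_Jg\ge L$, and \emph{low} if it is flat and $\E_Jg\le1/8$.

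An \emph{$(M,W)$-tester} takes $u$ and returns at most $W$ tests. If all of $J$ is active, $\Sigma\preceq BI$ and $\dim V_u\ge r+M$, then with probability at least $1/2$ one of the tests is high or low.
\end{definition}

\begin{lemma}[Finding high tests]\label{lem:high}
Let $F(y_1,\dots,y_j)$ be a nonnegative quadratic form in each argument. Draw $y_1,\dots,y_j$ independently and uniformly from the active points. For each $a\le j$, take the form $v\mapsto F(y_1,\dots,y_{a-1},v,\dots)$, with the later arguments averaged over $\mu$, and normalize it to a test if it is nonzero. Suppose all of $J$ is active and $\E_JF>2L^j\E_\mu F$, with independent arguments on both sides. Then one of these tests is high with probability at least $\frac14(\frac{\alpha}{4C})^j$.
\end{lemma}

\begin{proof}
Condition on all $y_a$ lying in $J$, which has probability at least $(\alpha/2)^j$. Let $\mathcal E$ be the event that no test is high. The $a$-th test depends only on $y_1,\dots,y_{a-1}$. Integrating out $y_j,\dots,y_1$ in turn therefore gives $\E_J[F\one_{\mathcal E}]\le L^j\E_\mu F<\frac12\E_JF$. Applying~\eqref{eq:pz} in each argument gives $\E_JF^2\le(2C)^j(\E_JF)^2$. By Cauchy--Schwarz, $\mathcal E$ fails with probability at least $\frac14(2C)^{-j}$.
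\end{proof}

The algorithm multiplies the weights by two kinds of functions. For a set $S$, let $h^{S,\lambda}$ equal $1$ on $S$ and $1/\lambda$ off $S$. For $f\ge0$, let $h^f=1-f/(2\max f)$, with the maximum taken over active points.

\begin{algorithm}[List-Decodable Subspace Recovery]\label{alg}\mbox{}
\begin{description}
\item[Given:] The points $x_1,\dots,x_n$ and a tester.
\item[Operation:] Grow a tree of weight vectors from the root $(1,\dots,1)$. To \emph{apply} $h$ at a node $u$, create a child with weights $u_ih(x_i)$, set its weights below $e^{-nG}$ to zero, and discard it if its total weight is below $ne^{-G}$. At each node:
\begin{enumerate}
\item Collect the tests from $\Theta(\log n)$ calls to the tester. If some flat test has $\mu[g\le1/4]>2/L$, choose one such test $g(x)=x^\top Rx$ as the \emph{pivot}. Otherwise go to step 4.
\item (\emph{Trim.}) If $f'=g\one[g>K']$ has $\E_\mu f'\ge1/8$, apply $h^{f'}$ and skip steps 3 and 4.
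\item Collect further tests from $\Theta(\alpha^{-2}\log n)$ runs of Lemma~\ref{lem:high} with $F(y,y')=(y^\top Ry')^2$.

(\emph{Filter.}) If $f=g\one[K<g\le K']$ has $\E_\mu f\ge1/8$, apply $h^f$.

(\emph{Split.}) Otherwise cut $(1/4,1/2]$ into $k$ equal intervals and choose one, $(\theta,\theta']$, with $\mu[\theta<g\le\theta']\le1/k$. Apply $h^{S,k}$ for each of $S=\{g\le\theta'\}$ and $S=\{g>\theta\}$.
\item (\emph{Zoom.}) For every collected test $g'$, and each of the sets $S=\{g'\ge L/2\}$ and $S=\{g'\le1/4\}$ that has $\mu(S)\le2/L$, apply $h^{S,L}$.
\end{enumerate}
\item[Output:] Scan the spans $V_u$ of all nodes in order of increasing dimension. Output a span if it contains at least $\alpha n/2$ input points that lie in no previously output span.
\end{description}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg}}

\begin{lemma}[Boosting]\label{lem:boost}
Suppose that every subspace containing at least $\alpha|J|/5$ points of $J$ meets $V_*$ in dimension at least $r-m$. With an $(M,W)$-tester, Algorithm~\ref{alg} outputs at most $2/\alpha$ subspaces. With probability at least $0.999$, one has $\dist(\hat V,V_*)\le M+2m$. The number of operations and tester calls is at most
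\[
\poly(n,d)\cdot(2W/\alpha)^{O_C(1+\log(1/\alpha)/\log L)},
\]
where the degree of the polynomial is absolute.
\end{lemma}

\begin{lemma}[Tests from moment certificates]\label{lem:tester}
For $M\ge\max\{M_0,\,64\kappa^2L^2(8/\alpha)^{1/t}\}$, there is an $(M,O(\alpha^{-2t}))$-tester that runs in time $(nd)^{O(t)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $\kappa$ by $3\kappa$. By Lemma~\ref{lem:sample}, a $(\kappa,2t)$-good set $J$ exists with probability at least $0.997$. Suppose $V$ contains $\alpha|J|/5$ points of $J$ and $V\cap V_*$ has codimension $c$ in $V_*$. In coordinates on $V_*$ with $\Sigma=I$, apply~\eqref{eq:good} to the projector onto the orthogonal complement of $V\cap V_*$. This gives $(\alpha/5)c^{2t}\le\kappa^{2t}c^t$. Hence Lemma~\ref{lem:boost} applies with $m=\kappa^2(5/\alpha)^{1/t}$. With the tester of Lemma~\ref{lem:tester}, the distance is $O(L^{10}+L^2\alpha^{-1/t})$. Take $L=\max\{3^{16C},\lceil\alpha^{-\varepsilon/10}\rceil\}$ for (a), and $L=3^{16C}$ for (b).
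\end{proof}

\subsection{Proof of Lemma~\ref{lem:tester}}\label{sec:sdp}

The indeterminates are a $\dim V_u\times M$ matrix $U$ and a scalar $w_i$ for each active point:
\[
\cA_{w,U}\colon\quad\big\{\,U^\top U=I,\qquad w_i^2=w_i,\qquad w_iU^\top x_i=0\quad\text{for all active }i\,\big\}.
\]
Among pseudo-expectations of a large enough degree $O(t)$ that satisfy $\cA_{w,U}$ and have $\sum_i\pE w_i\ge0.99\alpha n$, find one that minimizes $\|\pE w\|_2$. If there is none, return no tests.

Assume that $J$ is active and $\dim V_u\ge r+M$. Then $w=\one_J$ is feasible, together with any $U$ whose columns are orthonormal and orthogonal to $V_*$. First-order optimality gives $\ip{\pE w,\one_J}\ge\|\pE w\|_2^2\ge(0.99\alpha n)^2/n$. Therefore
\begin{equation}\label{eq:overlap}
\pE\,w(J)\ge\alpha/2.
\end{equation}

Put $Q=UU^\top$. The tester returns two groups of tests. The first comes from $\Theta(\alpha^{-2t})$ runs of Lemma~\ref{lem:high} with
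\[
F(y_1,\dots,y_{2t})=\pE\prod_{a=1}^t(y_{2a-1}^\top Qy_{2a})^2.
\]
The second consists of $R_i=\pE[w_iQ]/(M\,\pE w_i)$ for $\Theta(\alpha^{-2})$ uniformly random active $i$, omitting those with $\pE w_i=0$. The constraints imply $Q^2=Q$ and $\tr Q=M$. So $0\preceq R_i\preceq I/M$, and $R_i$ defines a flat test.

We have $\E_\mu F=M^t$ and $\E_JF=\pE\|\Sigma^{1/2}Q\Sigma^{1/2}\|_F^{2t}$. If $\E_JF>2L^{2t}M^t$, the first group contains a high test with probability at least $1/2$. Suppose not, and let $s=\ip{Q,\Sigma}$. Then
\[
\cA_{w,U}\vdash\ w_is^{2t}=w_i(x_i^\top Qx_i-s)^{2t}\le(x_i^\top Qx_i-s)^{2t}.
\]
By~\eqref{eq:good}, $\pE[w(J)s^{2t}]\le X:=2(\kappa L)^{2t}M^t$. The indices $i\in J$ with $\pE[w_is^{2t}]>(4X/\alpha)\pE w_i$ contribute at most $\alpha/4$ to $\pE\,w(J)$. By~\eqref{eq:overlap}, at least $\alpha|J|/4\ge\alpha^2n/8$ of the other indices have $\pE w_i>0$. For each of these, Jensen's inequality gives
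\[
\ip{R_i,\Sigma}\le\frac{(4X/\alpha)^{1/2t}}M=\frac{\kappa L(8/\alpha)^{1/2t}}{\sqrt M}\le\frac18.
\]
So the second group contains a low test with probability at least $1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:boost}}

Define the \emph{gain} of applying $h$ as $-\log\E_\mu h$, and its \emph{loss} as $-\E_J\log h$. A move is \emph{safe} if its loss is at most $1-\frac1{16C}$ times its gain. A node is safe if it is reached by safe moves. Every move at least halves some positive weight, so the tree has depth at most $T=n(2nG+1)$.

\paragraph{Safe nodes keep $J$.}
Consider a sequence of safe moves with total gain $\mathsf g$ and total loss $\mathsf l$, and assume inductively that $J$ was active before the last move. Before small weights are set to zero, the AM--GM inequality gives
\[
\tfrac{\alpha n}2e^{-\mathsf l}\le\sum_{i\in J}u_i\le ne^{-\mathsf g}.
\]
Hence $\mathsf g\le G$ and $\mathsf l\le(1-\frac1{16C})G$. It follows that $\sum_{i\in J}\log(1/u_i)\le nG$, so no weight in $J$ is set to zero. Also $\sum_{i\in J}u_i\ge ne^{-G}$, so the node is not discarded. In particular $V_u\supseteq V_*$.

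Next let $v$ be a unit vector and $a=v^\top\Sigma v$. By~\eqref{eq:pz}, the set $S$ of $i\in J$ with $\ip{v,x_i}^2\ge a/2$ has size at least $|J|/(8C)$. The mean of $\log(1/u_i)$ over $S$ is then at most $8CG$, so $\mu(S)\ge\frac{\alpha}{16C}e^{-8CG}$. Since $\mu(S)a/2\le1$, we get $a\le16C(2/\alpha)^{1+128C^2}\le B$. Thus $\Sigma\preceq BI$ at every safe node.

\paragraph{The moves.}
A zoom has $\E_\mu h\le3/L$, so its gain is at least $\log(L/3)\ge(1-\frac1{16C})\log L$. If $\Pr_J[S]\ge\frac1{8C}$, its loss is at most $(1-\frac1{8C})\log L$, and it is safe.

A trim or filter with score $f$ has gain at least $1/(16\max f)$. Its loss is at most $\E_Jf/\max f$, because $-\log(1-y)\le2y$ on $[0,1/2]$. So it is safe if $\E_Jf\le1/32$. By~\eqref{eq:pz}, $\E_J\,g\one[g>\lambda]\le2C(\E_Jg)^2/\lambda$. Hence a trim at a safe node is always safe, and a filter is safe if the pivot is not high.

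At a split, $\E_\mu g\one[g\le K]>3/4$, so $\mu[g>1/2]\ge\frac1{4K}=\frac5k$. Also $\mu[g\le1/4]>\frac2L\ge\frac5k$. Each child therefore has gain at least $4/k$. Put $y=\mu[g\le\theta]\in[\frac5k,1-\frac5k]$. The two multipliers $h_1,h_2$ satisfy
\begin{equation}\label{eq:kraft}
(\E_\mu h_1)^2+(\E_\mu h_2)^2\le(y+\tfrac2k)^2+(1-y+\tfrac1k)^2\le1-2y(1-y)+\tfrac5k\le1.
\end{equation}
Suppose that the pivot satisfies
\begin{equation}\label{eq:pivot}
\|\Sigma^{1/2}R\Sigma^{1/2}\|_F^2\le2L^2\|R\|_F^2.
\end{equation}
Then $\mathrm{Var}_J\,g\le2CL^2/M_0=1/(640k^4)$. One of the two sets $S$ contains every point with $|g-\E_Jg|<1/(8k)$. By Chebyshev's inequality, the loss of that child is at most $64k^2\log k/(640k^4)\le1/(10k)$, so it is safe.

\paragraph{A safe child exists.}
Let $u$ be a safe node with $\dim V_u\ge r+M$. Choose the constants in steps 1 and 3 so that both of the following hold, except with probability $10^{-3}/(T+1)$. First, step 1 collects a high or low test. Second, if step 3 is run and~\eqref{eq:pivot} fails, it collects a high test; this uses Lemma~\ref{lem:high}. There are now four cases.
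\begin{itemize}
\item The node trims. Its child is safe.
\item It does not trim, and some collected test $g'$ is high. Then $S=\{g'\ge L/2\}$ has $\mu(S)\le2/L$ by Markov's inequality and $\Pr_J[S]\ge\frac1{8C}$ by~\eqref{eq:pz}. That zoom is safe.
\item It does not trim, no test is high, and there is a pivot. Then~\eqref{eq:pivot} holds, so the filter or one child of the split is safe.
\item No test is high and there is no pivot. Then some test $g'$ is low, and $S=\{g'\le1/4\}$ has $\mu(S)\le2/L$ and $\Pr_J[S]\ge1/2$. That zoom is safe.
\end{itemize}
Follow safe children from the root. With probability at least $0.999$, we reach a node with $V_u\supseteq V_*$ and $\dim V_u<r+M$.

\paragraph{The output.}
Each output span covers $\alpha n/2$ new points, so there are at most $2/\alpha$ of them. If the span $V_u$ just found is output, we are done. Otherwise, the spans output before it cover more than $|J|-\alpha n/2\ge0.49|J|$ points of $J$. One of them, $\hat V$, contains at least $\alpha|J|/5$ of these points. Then $\dim\hat V<r+M$ and $\dim(\hat V\cap V_*)\ge r-m$, so $\dist(\hat V,V_*)\le M+2m$.

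\paragraph{The size of the tree.}
Every path has total gain at most $G$, so it has fewer than $Z=1+\lfloor G/\log(L/3)\rfloor$ zooms. Cut the tree at all zoom edges. Within one piece, the sum of squared total weights does not increase from a node to its children, by~\eqref{eq:kraft}. A piece thus has at most $e^{2G}$ leaves and $(T+1)e^{2G}$ nodes. Filters and splits gain at least $1/(16K')$, so at most $(16K'G+1)e^{2G}=(2/\alpha)^{O(1)}$ nodes of a piece do not trim. Only these nodes have zoom children, and each has $O((W+\alpha^{-2})\log n)$ of them. Hence there are at most $(W(2/\alpha)^{O(1)}\log n)^Z$ pieces. Finally, $(\log n)^Z\le Z!\,n\le(2/\alpha)^{O(Z)}n$. \qed

\section{Optimal Error without Certifiability}\label{sec:two}

Call $z$ \emph{$\sigma$-subgaussian} if $\Pr[|\ip{v,z}|>s]\le2e^{-s^2/2\sigma^2}$ for all unit $v$ and all $s\ge0$. We prove a more general form of Theorem~\ref{thm:two}.

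\begin{theorem}\label{thm:general}
Let $\cD$ be $(\kappa,2)$-certifiable and let $z$ be $\sigma$-subgaussian, for constants $\kappa,\sigma$. Let $m\ge c_\sigma\log(2/\alpha)$ be an integer, with $c_\sigma$ large enough, such that
\begin{equation}\label{eq:smallball}
\Pr\big[\|Pz\|^2\le m/2\big]\le(\alpha/2)^{10}\quad\text{for every orthogonal projector $P$ of rank $m$ on $\R^r$.}
\end{equation}
From $n\ge n_0=d^{O(\log(1/\alpha))}$ points, in time $n^{O(m\log^2(1/\alpha))}$, one can compute at most $2/\alpha$ subspaces that, with probability at least $0.99$, include a $\hat V$ with $\dist(\hat V,V_*)\le3m+O(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Hypercontractivity gives the variance bound, and with $Q=vv^\top$ it gives subgaussianity. By Markov's inequality at order $q=10\log(2/\alpha)$, the probability in~\eqref{eq:smallball} is at most $(2Cq/\sqrt m)^q$. So $m=O(\log^2(1/\alpha))$ suffices. In the product case, the Hanson--Wright inequality~\cite{RV13} gives hypercontractivity and bounds this probability by $2e^{-\Omega(m)}$. So $m=O(\log(1/\alpha))$ suffices.
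\end{proof}

We may assume $m\le d$, since otherwise $\hat V=0$ works. Let $p=2\lceil4\log(2/\alpha)\rceil$, so that $(\alpha/2)^{10}\le e^{-p}\le(\alpha/2)^8$.

Let $\Lambda^m\subseteq(\R^r)^{\otimes m}$ be the space of alternating tensors, and let $\mathrm{Alt}$ denote orthogonal projection onto alternating tensors. For $\phi\in\Lambda^m\otimes\R^s$, write $\phi(v,\cdot)$ for the contraction of its first slot with $v$. On $v\otimes\phi$, the projection $\mathrm{Alt}$ acts as $\frac1{m+1}(I-\sum_{a=1}^m\pi_a)$, where $\pi_a$ swaps the new slot with slot $a$. Hence
\begin{equation}\label{eq:pauli}
\|v\|^2\|\phi\|^2-m\|\phi(v,\cdot)\|^2=(m+1)\|\mathrm{Alt}(v\otimes\phi)\|^2.
\end{equation}

\begin{lemma}[Anti-concentration of subspaces is certifiable]\label{lem:cert}
Under the hypotheses of Theorem~\ref{thm:general}, the following holds with probability at least $0.998$. For every set $J$ of at least $0.99N$ inliers and every $s$, there is a proof of degree $O(p)$, in the indeterminates $w$ and $\phi\in\Lambda^m\otimes\R^s$, that
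\[
\{w_i^2=w_i,\ w_i\phi(z_i,\cdot)=0\text{ for }i\in J\}\ \vdash\ w(J)\|\phi\|^{2p}\le(\alpha/2)^2\|\phi\|^{2p}.
\]
\end{lemma}

\subsection{Rounding: Proof of Theorem~\ref{thm:general}}

Let $J$ be the $(3\kappa,2)$-good set from Lemma~\ref{lem:sample}, and assume the conclusion of Lemma~\ref{lem:cert}. Use the parameters of Section~\ref{sec:main} with $L=3^{16C}$, and let $M=m+M_0$.

Take $\phi$ to be the wedge of $m$ orthonormal vectors. Lemma~\ref{lem:cert} then shows that a subspace of codimension $m$ in $V_*$ contains at most $(\alpha/2)^2|J|<\alpha|J|/5$ points of $J$. So the hypothesis of Lemma~\ref{lem:boost} holds. It remains to give an $(M,n^{O(mp)})$-tester with running time $n^{O(mp)}$.

Solve the program of Section~\ref{sec:sdp} at a large enough degree $O(mp)$. Define the alternating tensor
\[
\psi(y_1,\dots,y_M)=\det\big(U^\top[y_1,\dots,y_M]\big)/\sqrt{M!}.
\]
The constraints imply $w_i\psi(x_i,\cdot)=0$ and, by the Cauchy--Binet formula, $\|\psi\|^2=1$. Let $\tau=134C^2mp$. For every product $\omega$ of $\tau$ of the variables $w_i$, every $j\le m$, and all active points $y_1,\dots,y_{j-1}$, consider the matrix $R$ given by
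\begin{equation}\label{eq:R}
v^\top Rv=\pE\big[\omega\,\|\psi(y_1,\dots,y_{j-1},v,\cdot)\|^2\big].
\end{equation}
Return all the nonzero ones, normalized. Identity~\eqref{eq:pauli} for tensors of order $M-j+1>M_0$ gives $R\preceq(\tr R/M_0)I$, so these tests are flat. We show that one is low under the tester's assumptions.

Write $x_i=\Phi z_i$ for the inliers, where $\Phi\Phi^\top=\Sigma_*\preceq2BI$ in the current coordinates. Let $\phi$ be obtained from $\psi$ by applying $\Phi^\top$ in the first $m$ slots. The constraints imply $w_i\phi(z_i,\cdot)=0$ for $i\in J$, and $\|\phi\|^2\le(2B)^m$. Apply Lemma~\ref{lem:cert} $\tau$ times, multiplying by powers of $w(J)$, to get
\[
\pE\big[w(J)^\tau\|\phi\|^{2p}\big]\le(\alpha/2)^{2\tau}(2B)^{mp}.
\]
By~\eqref{eq:overlap} and Jensen's inequality, $\pE[w(J)^\tau]\ge(\alpha/2)^\tau$. So some product $\omega$ with $\pE\omega>0$ defines a pseudo-expectation $\pE'=\pE[\omega\,\cdot\,]/\pE\omega$ with
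\[
\pE'\|\phi\|^{2p}\le(\alpha/2)^\tau(2B)^{mp}\le16^{-mp}.
\]
Hence $\pE'\|\phi\|^2\le16^{-m}$. Put $a_j=\pE'\ip{\psi,(\Sigma^{\otimes j}\otimes I^{\otimes(M-j)})\psi}$. Then $a_0=1$, and $\Sigma\preceq2\Sigma_*$ gives $a_m\le8^{-m}$. Thus some $j\le m$ has $a_{j-1}>0$ and $a_j\le a_{j-1}/8$. Average~\eqref{eq:R} over $y_1,\dots,y_{j-1}$ in $J$. The means of $\tr R$ and $\ip{R,\Sigma}$ are $a_{j-1}\pE\omega$ and $a_j\pE\omega$. So some nonzero $R$ has $\ip{R,\Sigma}\le\frac18\tr R$. \qed

\subsection{Proof of Lemma~\ref{lem:cert}}

If $m>r$, then $\Lambda^m=0$ and there is nothing to prove. For a symmetric matrix $A$, let $\hat A$ be the operator on $\Lambda^m$ given by the sum of $m$ copies of $A$, one acting in each slot. Thus $e^{-\eta\hat A}$ is the restriction of $(e^{-\eta A})^{\otimes m}$.

\begin{lemma}[From decomposable tensors to all tensors]\label{lem:product}
Let $A$ be a random matrix with $0\preceq\eta A\preceq I/2$. Then
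\[
\|\E e^{-\eta\hat A}\|_{\mathrm{op}}\le\lambda:=\sup_P\E e^{-\eta\ip{A,P}/2},
\]
where $P$ ranges over orthogonal projectors of rank $m$.
\end{lemma}

\begin{proof}
Let $\chi$ be the unit wedge of the orthonormal columns of an $r\times m$ matrix $Y$. Then $e^{-\eta\hat A}\chi$ is again a wedge of $m$ vectors, and its norm is
\[
\det(Y^\top e^{-2\eta A}Y)^{1/2}\le\det(I-\eta Y^\top AY)^{1/2}\le e^{-\eta\ip{A,YY^\top}/2}.
\]
Here we used $e^{-2y}\le1-y$ on $[0,1/2]$. Let $A_1,A_2,\dots$ be independent copies of $A$. Conditioning on one factor at a time gives
\[
\|(\E e^{-\eta\hat A})^j\chi\|\le\E\|e^{-\eta\hat A_j}\cdots e^{-\eta\hat A_1}\chi\|\le\lambda^j.
\]
The space $\Lambda^m$ has an orthonormal basis of such $\chi$, and $\E e^{-\eta\hat A}$ is symmetric. Hence $\|\E e^{-\eta\hat A}\|_{\mathrm{op}}^j\le2^{r/2}\lambda^j$. Let $j\to\infty$.
\end{proof}

By Lemma~\ref{lem:decomp}, $zz^\top=A+b\Gamma$, where $b=O(\sigma^2)$, $0\preceq A\preceq bI$, and $\Gamma=\E[\xi\xi^\top-I\mid z]$ for a standard Gaussian vector $\xi$. Write $A_i,\Gamma_i$ for the values at $z_i$. Below, $c$ is an absolute constant, and we use that $m/p$ is large in terms of $b$.

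\paragraph{The bounded part.}
For a projector $P$ of rank $m$, Jensen's inequality gives $\|\ip{\Gamma,P}\|_{L_p}\le\|\chi^2_m-m\|_{L_p}\le c\sqrt{pm}$. Hence $\Pr[b\ip{\Gamma,P}\ge m/4]\le e^{-p}$. Together with~\eqref{eq:smallball}, this gives $\Pr[\ip{A,P}\le m/4]\le2e^{-p}$. Take $\eta=8p/m$ and $H_i=e^{-\eta\hat A_i}$. Lemma~\ref{lem:product} gives $\E H_i\preceq3e^{-p}I$. Since $0\preceq H_i\preceq I$, the matrix Hoeffding inequality~\cite[Theorem 1.3]{Tro12} shows that
\begin{equation}\label{eq:H}
\frac1N\sum_iH_i\preceq4e^{-p}I,
\end{equation}
except with probability $2^d\exp(-Ne^{-2p}/8)\le10^{-3}$. Sums here run over all inliers.

\paragraph{The Gaussian part.}
Put $\nu=\|\phi\|^2$. Define the symmetric matrix $\gamma$, quadratic in $\phi$, by $v^\top\gamma v=m\|\phi(v,\cdot)\|^2$. Then $\tr\gamma=m\nu$ and $\ip{A,\gamma}=\ip{\phi,\hat A\phi}$, where $\hat A$ acts trivially on $\R^s$. By~\eqref{eq:pauli}, both $\gamma$ and $\nu I-\gamma$ have the form $XX^\top$ for a polynomial matrix $X$. So does every power of $\gamma$. The trace of a product of two such matrices is a sum of squares. By induction, $\vdash0\le\tr\gamma^j\le m\nu^j$ for all $j\ge1$.

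The $j$-th cumulant of $\xi^\top\gamma\xi$ is $2^{j-1}(j-1)!\tr\gamma^j$. Its $p$-th central moment is a polynomial in the cumulants with nonnegative coefficients. Therefore
\[
\vdash\ \E\ip{\Gamma,\gamma}^p\le\E(\xi^\top\gamma\xi-\tr\gamma)^p\le\E(\chi^2_m-m)^p\,\nu^p\le(c\sqrt{pm})^p\nu^p.
\]
Since $p\le d$, we have $\E\|\Gamma\|_F^{2p}\le O(d)^{2p}$. By Chebyshev's inequality, $\|\frac1N\sum_i\Gamma_i^{\otimes p}-\E\Gamma^{\otimes p}\|_F\le1$ except with probability $10^{-3}$. As $\vdash\|\gamma\|_F^p\le m^{p/2}\nu^p$, we then get
\begin{equation}\label{eq:Gamma}
\vdash\ \frac1N\sum_i\ip{\Gamma_i,\gamma}^p\le(2c\sqrt{pm})^p\nu^p.
\end{equation}

\paragraph{Combining the parts.}
The scalar inequality $p/2\le e^{p/2-y}+y$ gives $I\preceq e^{p/2}H_i+\frac{16}m\hat A_i$. Hence
\[
\vdash\ \nu\le e^{p/2}\ip{\phi,H_i\phi}+\tfrac{16}m\ip{A_i,\gamma}.
\]
Multiply by $w_i\nu^{p-1}$. The constraints give $w_iz_i^\top\gamma z_i=0$, so $w_i\ip{A_i,\gamma}=-bw_i\ip{\Gamma_i,\gamma}$. Apply the inequality of binary forms $y\nu^{p-1}\le\frac12\nu^p+(2y)^p$ with $y=-\frac{16b}m\ip{\Gamma_i,\gamma}$. After rearranging and using $w_i\le1$, we have derived
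\[
w_i\nu^p\le2e^{p/2}\nu^{p-1}\ip{\phi,H_i\phi}+2(32b/m)^p\ip{\Gamma_i,\gamma}^p.
\]
Average over $J$. The right side is a sum of squares, so we may extend its sum to all inliers. By~\eqref{eq:H} and~\eqref{eq:Gamma},
\[
w(J)\nu^p\le\frac{8e^{-p/2}+2(64bc\sqrt{p/m})^p}{0.99}\,\nu^p\le11e^{-p/2}\nu^p\le(\alpha/2)^2\nu^p.
\]
This proves the lemma. \qed

\section{Analytic Properties of the Inliers}

\subsection{Certificates under Sampling}

\begin{lemma}\label{lem:sample}
Let $\cD$ be $(\kappa,2t)$-certifiable, let $\rho=10^3\kappa^2d$, and let $N\ge10^7\rho^{4t}$. With probability at least $0.997$, the inliers contain a $(3\kappa,2t)$-good set.
\end{lemma}

\begin{proof}
Let $Y=zz^\top-I$ and $Y'=Y\one[\|Y\|_F\le\rho]$. Let $J$ be the set of inliers with $\|Y_i\|_F\le\rho$. From $\E\ip{Y,Q}^2\le\kappa^2\|Q\|_F^2$ we get $\E\|Y\|_F^2\le\kappa^2d^2$, so $\Pr[\|Y\|_F>\rho]\le10^{-6}\kappa^{-2}$. Since $\E Y=0$, Cauchy--Schwarz gives $\|\E Y'\|_F\le10^{-3}$. By Markov's and Chebyshev's inequalities, each of the following fails with probability at most $10^{-3}$:
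\[
|J|\ge0.999N,\qquad\Big\|\frac1N\sum_i(Y_i')^{\otimes j}-\E(Y')^{\otimes j}\Big\|_F\le0.01\quad(j=1\text{ and }j=2t).
\]
Assume they hold. Then $\bar Y=\E_JY$ has $\|\bar Y\|_F\le0.012$, which gives the bounds on $\Sigma$. Also $\vdash\E_J\ip{Y,Q}^{2t}\le1.02\kappa^{2t}\|Q\|_F^{2t}$. Using $(a+b)^{2t}\le2^{2t-1}(a^{2t}+b^{2t})$, we obtain
\[
\vdash\ \E_J\ip{Y-\bar Y,Q}^{2t}\le(2\kappa)^{2t}\|Q\|_F^{2t}\le(3\kappa)^{2t}\|(I+\bar Y)^{1/2}Q(I+\bar Y)^{1/2}\|_F^{2t}.
\]
This is~\eqref{eq:good} in the coordinates $z$.
\end{proof}

\subsection{A Decomposition of Subgaussian Vectors}

Write $y\le_{\mathrm{cx}}y'$ if $\E f(y)\le\E f(y')$ for every convex $f$. Let $\xi\sim N(0,I)$.

\begin{fact}[{\cite[Theorem 1.1]{vH25}}]\label{fact:vh}
A centered $\sigma$-subgaussian vector $z$ satisfies $z\le_{\mathrm{cx}}c\sigma\xi$, for an absolute constant $c$.
\end{fact}

\begin{fact}[{\cite[Proposition 3.3]{HST26}}]\label{fact:hst}
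Let $y$ be finitely supported with $y\le_{\mathrm{cx}}\xi/2$. There is a coupling with $\E[\xi\mid y]=y$ in which each conditional law of $\xi$ has a log-concave density with respect to $N(0,I)$.
\end{fact}

By the Brascamp--Lieb inequality~\cite{BL76}, such a conditional law has covariance at most $I$.

\begin{lemma}\label{lem:decomp}
A centered $\sigma$-subgaussian vector $z$ can be coupled with $\xi$ so that
\[
zz^\top=A(z)+b\,\E[\xi\xi^\top-I\mid z],\qquad0\preceq A(z)\preceq bI,\qquad b=4c^2\sigma^2.
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:vh}, $y=z/\sqrt b$ satisfies $y\le_{\mathrm{cx}}\xi/2$. Let $y_j$ be the conditional expectations of $y$ along increasing finite partitions that generate the Borel sets. Then $y_j\to y$ almost surely and $y_j\le_{\mathrm{cx}}\xi/2$. Couple $y_j$ with a standard Gaussian $\xi_j$ by Fact~\ref{fact:hst}, and set $A_j=I-\mathrm{Cov}(\xi_j\mid y_j)$. Then $0\preceq A_j\preceq I$, and every bounded continuous $f$ satisfies
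\[
\E\big[f(y_j)\big(y_jy_j^\top-A_j-(\xi_j\xi_j^\top-I)\big)\big]=0.
\]
The triples $(y_j,\xi_j,A_j)$ have uniformly bounded fourth moments. So a subsequence converges in law to some $(y,\xi,A')$, and the identity passes to the limit. Take $A(z)=b\,\E[A'\mid y]$.
\end{proof}

\begin{thebibliography}{BKRTV24}\small
\bibitem[BK21]{BK21} A. Bakshi and P. K. Kothari. List-decodable subspace recovery: Dimension independent error in polynomial time. SODA 2021. arXiv:2002.05139.
\bibitem[BKRTV24]{BKRTV24} A. Bakshi, P. K. Kothari, G. Rajendran, M. Tulsiani and A. Vijayaraghavan. Efficient certificates of anti-concentration beyond Gaussians. arXiv:2405.15084.
\bibitem[BL76]{BL76} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. J. Funct. Anal. 22, 1976.
\bibitem[BN05]{BN05} V. Blondel and Yu. Nesterov. Computationally efficient approximations of the joint spectral radius. SIAM J. Matrix Anal. Appl. 27, 2005.
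\bibitem[CSV17]{CSV17} M. Charikar, J. Steinhardt and G. Valiant. Learning from untrusted data. STOC 2017.
\bibitem[DHPT24]{DHPT24} I. Diakonikolas, S. B. Hopkins, A. Pensia and S. Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194.
\bibitem[DKLPP23]{DKLPP23} I. Diakonikolas, D. M. Kane, J. C. H. Lee, A. Pensia and T. Pittas. A spectral algorithm for list-decodable covariance estimation in relative Frobenius norm. arXiv:2305.00966.
\bibitem[DKS18]{DKS18} I. Diakonikolas, D. M. Kane and A. Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. STOC 2018.
\bibitem[HST26]{HST26} D. M. Hua, A. Song and S. Tudose. On Talagrand's convexity conjecture. arXiv:2605.10908.
\bibitem[IK22]{IK22} M. Ivkov and P. K. Kothari. List-decodable covariance estimation. STOC 2022. arXiv:2206.10942.
\bibitem[KKK19]{KKK19} S. Karmalkar, A. Klivans and P. K. Kothari. List-decodable linear regression. arXiv:1905.05679.
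\bibitem[KOTZ14]{KOTZ14} M. Kauers, R. O'Donnell, L.-Y. Tan and Y. Zhou. Hypercontractive inequalities via SOS, and the Frankl--R\"odl graph. SODA 2014.
\bibitem[KS17]{KS17} P. K. Kothari and J. Steinhardt. Better agnostic clustering via relaxed tensor norms. arXiv:1711.07465.
\bibitem[Pur26]{PP26} Pure privacy for structured problems in polynomial time. arXiv:2612.34609.
\bibitem[RV13]{RV13} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. Electron. Commun. Probab. 18, 2013.
\bibitem[RY20]{RY20} P. Raghavendra and M. Yau. List decodable subspace recovery. arXiv:2002.03004.
\bibitem[Tro12]{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math. 12, 2012.
\bibitem[vH25]{vH25} R. van Handel. On the subgaussian comparison theorem. arXiv:2512.18588.
\end{thebibliography}

\appendix
\section{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
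As in the hypercube lower bounds of~\cite{KKK19,RY20}, we hide many subspaces in one distribution $\mathcal P$. Divide the coordinates into $10\ell$ blocks of size $m$. In cases (i) and (ii), block $j$ equals $(1-\delta_j)\xi_j/\sqrt{1-q}$, with independent $\delta_j\sim\mathrm{Bernoulli}(q)$ and $\xi_j\sim N(0,I_m)$. In case (iii), the coordinates are independent, and each is $0$ with probability $1/2$ and $\pm\sqrt2$ with probability $1/4$ each.

Block $j$ vanishes with probability at least $2\alpha$. Let $\cD_j$ be $\mathcal P$ conditioned on this event. Its covariance $\Pi_j$ is the projector onto the other blocks. Except with probability $e^{-\alpha n/4}\le e^{-1/4}$, a sample from $\mathcal P^n$ has at least $\alpha n$ points in which block $j$ vanishes. So an adversary can complete $\alpha n$ inliers from $\cD_j$ to an input whose law is within total variation distance $e^{-1/4}$ of $\mathcal P^n$. Since $\|\Pi_j-\Pi_{j'}\|_F^2=2m$ for $j\ne j'$, a matrix is at squared distance less than $m/2$ from at most one $\Pi_j$. For some $j$, the success probability is therefore at most $0.1+e^{-1/4}<0.9$.

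It remains to check that $\cD_j$ lies in the stated class, which is clear in case (iii). In the other cases, $\cD_j$ has on its support the form of $\mathcal P$ with one block fewer. Let $a_i$ be the trace of the $i$-th diagonal block of $Q$, so $\|a\|_2^2\le m\|Q\|_F^2$. Then
\[
z^\top Qz-\tr Q=X_1+\frac{X_2}{1-q},\qquad X_2=\sum_ia_i(q-\delta_i).
\]
Given $\delta$, the term $X_1$ is a centered Gaussian quadratic form. Its matrix is a principal submatrix of $Q/(1-q)$. Gaussians are $(O(t),2t)$-certifiable for every $t$ (\cite{KOTZ14}; see~\cite[Section 6]{BK21}), so $X_1$ obeys the required bounds.

In case (i), the variables $\zeta_i=\sqrt m(q-\delta_i)$ are independent and centered, and $\E|\zeta_i|^j\le2qm^t\le2$ for $2\le j\le2t$. With an independent copy $\zeta'$,
\[
\vdash\ \E X_2^{2t}\le m^{-t}\,\E\ip{a,\zeta-\zeta'}^{2t}\le O_t(1)\,m^{-t}\|a\|_2^{2t}\le O_t(1)\|Q\|_F^{2t}.
\]
The middle step compares coefficients, since only even monomials survive. Moreover, $\mathrm{Var}(z^\top Qz)\ge\E X_1^2\ge2\|Q\|_F^2$. So the certificate also holds with the variance in place of $\|Q\|_F^2$, which is the definition used in~\cite{BK21}.

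In case (ii), let $\|Q\|_F=1$, so $|a_i|\le\log(1/q)$. For real $y$ we have $\log\E e^{y(\delta_i-q)}\le q(e^y-1-y)\le\frac q2y^2e^{|y|}$. Hence $\log\E e^{\pm X_2/2}\le\sqrt q\,m/8\le1$. This gives $\|X_2\|_{L_p}=O(p)$ for all $p\ge2$.
\end{proof}

\end{document}
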